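\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\I{\mathcal I}
\def\N{\mathcal N}
\def\D{\mathcal D}
\def\step#1#2{\par\smallskip\noindent\underline{\it Step~#1.} \emph{#2}\par\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Half-balls and relative non-local perimeters]{On the optimality of half-balls for relative non-local perimeters in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-local perimeter of a set relative to the unit ball of $\R^n$. We prove that, when $n$ exceeds a universal threshold, half-balls are the only minimizers of the relative fractional $s$-perimeter at half volume, for every $s\in(0,1)$. This follows from a sharp inequality valid for sets of any volume, which also identifies the best constant and all the extremals in the $W^{s,1}$ Poincar\'e inequality on the ball. The results hold for a class of radial kernels which includes truncated fractional kernels and Riesz kernels of any fixed order. Dimensions below the threshold are not covered.
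\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$, and let $g:(0,\infty)\to[0,\infty)$ be a non-increasing kernel. The non-local perimeter of a measurable set $E\subseteq B$, relative to $B$, is
\begin{equation}\label{per}
P(E)=\int_E\int_{B\setminus E} g(|x-y|)\,dy\,dx\,.
\end{equation}
Three variational problems come with it. They are the relative isoperimetric problem, the problem of the sparsest cut, and the search for the best Poincar\'e constant:
\begin{gather}
\inf\big\{P(E):\ |E|=v|B|\big\}\,,\qquad 0<v<1\,,\label{pb1}\\
\inf\bigg\{\frac{P(E)}{|E|\,|B\setminus E|}:\ 0<|E|<|B|\bigg\}\,,\label{pb2}\\
\inf\bigg\{\int_B\int_B|u(x)-u(y)|\,g(|x-y|)\,dy\,dx:\ \int_B|u-\bar u|=1\bigg\}\,,\label{pb3}
\end{gather}
where $\bar u$ is the mean of $u$. The last two are equivalent by the coarea formula, and a solution of~\eqref{pb2} solves~\eqref{pb1} for its own volume. For the classical perimeter the first problem was solved long ago.

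\begin{theorem}[Burago--Maz'ya, Bokowski--Sperner, \cite{BM,BS}]\label{classical}
Among the subsets of $B$ of volume $v|B|$, the least perimeter inside $B$ is attained by a half-ball if $v=1/2$, and by one of the two parts into which $B$ is divided by a sphere orthogonal to $\partial B$ otherwise.
\end{theorem}

The corresponding sharp Poincar\'e inequalities on balls were obtained by Cianchi~\cite{Ci}.

Much less is known in the main non-local case, that of the fractional kernel $g(t)=t^{-n-s}$ with $0<s<1$ (see~\cite{CRS}). In the whole space, balls are the isoperimetric sets~\cite{AL,FS}. The proof rests on symmetric decreasing rearrangement, which is of no help in a bounded domain, since it can increase the fractional seminorm on a ball~\cite{LW}. The relative problem is a particular case of the capillarity model of Maggi and Valdinoci~\cite{MV}. Malchiodi, Novaga and Pagliardini~\cite{MNP} studied its critical points of small volume and its minimizers in a half-space. Concerning~\eqref{pb3}, Bourgain, Brezis and Mironescu~\cite{BBM} found the correct order of the constant as $s\to1$, and Ponce~\cite{Po} treated general kernels. These estimates do not give the best constant, nor do the relative isoperimetric inequalities derived from them, such as~\cite[Lemma~2.5]{DNRV}. A related symmetry question in the quadratic setting, for fractional Neumann eigenfunctions in the ball, is studied by Bobkov and Parini~\cite{BP}. To our knowledge, when $n\geq2$ no minimizer of~\eqref{pb1}, \eqref{pb2} or~\eqref{pb3} has been identified for any $s\in(0,1)$.

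In view of Theorem~\ref{classical}, the natural question is whether the half-ball $H=B\cap\{x_1>0\}$ remains optimal. We answer it in high dimension. We find a universal $n_0$ such that, for all $n\geq n_0$, all $s\in(0,1)$ and all $E\subseteq B$,
\begin{equation}\label{maininq}
P(E)\geq 4\,\frac{|E|\,|B\setminus E|}{|B|^2}\,P(H)\,,
\end{equation}
with equality only for half-balls and for sets of zero or full measure. In these dimensions this solves~\eqref{pb2} and~\eqref{pb3}, as well as~\eqref{pb1} for $v=1/2$. The threshold does not depend on $s$. It is effective but very large, and we prove nothing below it.

Spherical symmetrization reduces the problem to sets which meet each sphere $\partial B_r$ in a cap, whose size may depend on $r$. If all the caps have the same size, half-spheres are the best choice. When the size varies, one may save on the angular part of the perimeter, but one pays for the radial variation. Both effects are quadratic near the half-ball. We separate them through an inequality for two caps, and then show that the cost exceeds the saving by a factor of order $\sqrt n$.

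Several ingredients have well-known antecedents. The inequality for two caps is in the spirit of Bobkov's functional isoperimetric inequality~\cite{B1}. The separation of radial and angular variables was used for spherically symmetric measures in~\cite{B2,Hu}, and for noise stability in~\cite{HNPTW}. The comparison of sensitivities at different angles is related to the rotation argument of~\cite{KKO}.

\subsection{Plan of the paper}

Section~\ref{sec:prel} introduces the admissible kernels, recalls spherical symmetrization, and proves the estimates in the radial variable, the main one being Proposition~\ref{poinc}. Section~\ref{sec:main} starts with the inequalities for two caps. We then prove~\eqref{maininq} for general kernels in Theorem~\ref{main}, and specialize it to power laws in Theorem~\ref{power}.

\section{Notation and preliminary results}\label{sec:prel}

We write $\nu$ and $\sigma$ for the uniform probability measures on $B$ and on $\S^{n-1}$, and $\psi=\psi(x,y)\in[0,\pi]$ for the angle between $x$ and $y$. Sets are identified up to null sets. For a radial function $f$ we write $f_x=f(|x|)$.

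\begin{defin}
Given $\alpha\geq1$, a kernel $g\geq 0$ is \emph{$\alpha$-admissible} if $t^{n-\alpha}g(t)$ is non-increasing on $(0,\infty)$ and $0<\int_0^1t^ng(t)\,dt<\infty$.
\end{defin}

From now on $g$ is $\alpha$-admissible and $n\geq8(\alpha+1)$. In particular $g$ is non-increasing, and strictly decreasing where it is positive. The letters $c,C$ denote positive constants depending only on $\alpha$, and ``$n$ large'' refers to a threshold depending only on $\alpha$. We set
\[
\I(f)=\int_B\int_Bf(x,y)\,g(|x-y|)\,dy\,d\nu(x)\,,\qquad
p(x)=\int_B\psi\,g(|x-y|)\,dy\,,\qquad \Lambda=\I(\psi)=\int_B p\,d\nu\,.
\]
Note that $\I$ is symmetric in $x$ and $y$.

We need some standard facts on a uniform point $\theta\in\S^{n-1}$. The coordinate $\theta_1$ has density $\varrho(t)=\varrho_0(1-t^2)^{(n-3)/2}$, and
\begin{equation}\label{rho}
\frac{\sqrt n}4\leq\varrho_0\leq\sqrt{\frac n{2\pi}}\,,\qquad
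\varrho\Big(\frac1{\sqrt n}\Big)\geq\frac{\varrho_0}2\,,\qquad
\varrho\Big(\frac2{\sqrt n}\Big)\geq\frac{\varrho_0}{20}\,.
\end{equation}
Moreover, $\sigma(\theta_1>t)\leq e^{-nt^2/2}$ for $t\geq0$. The variable $R=\sqrt{\theta_1^2+\theta_2^2}$ satisfies $\Pr(R>t)=(1-t^2)^{(n-2)/2}$ on $[0,1]$. Hence $\E(nR^2)=2$, and the density of $\sqrt nR$ satisfies
\begin{equation}\label{densR}
\frac{n-2}n\,t\,\Big(1-\frac{t^2}n\Big)^{(n-4)/2}\geq\frac t{10}\qquad\text{for }0\leq t\leq2\,.
\end{equation}

For $m\in[-1,1]$, let $C_m=\{\omega\in\S^{n-1}:\omega_1>a\}$ be the cap of measure $(1+m)/2$. Its height $a=a(m)$ is odd in $m$, and $|m|=\sigma(|\omega_1|<|a|)$. Given a uniformly random pair $\omega,\omega'\in\S^{n-1}$ at angle $\psi$, we define
\[
\delta(\psi;m,m')=\pi\,\E\,\big|\chi_{C_m}(\omega)-\chi_{C_{m'}}(\omega')\big|\,.
\]

\begin{lemma}\label{planar}
Let $\beta=\arccos(a(m)/R)$ and $\beta'=\arccos(a(m')/R)$, where $\arccos$ is extended by $0$ on $(1,\infty)$ and by $\pi$ on $(-\infty,-1)$. Set $D=|\beta-\beta'|$ and $L=\min\{\beta+\beta',\,2\pi-\beta-\beta'\}$. Then
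\begin{equation}\label{formula}
\delta(\psi;m,m')=\E\min\big\{\max\{\psi,D\},L\big\}=\E\min\{\psi,L\}+\E(D-\psi)_+\,.
\end{equation}
In particular, $\delta/\psi$ is non-increasing in $\psi$, $\delta(\psi;0,0)=\psi$, and $\delta\geq\frac\pi2|m-m'|$.
\end{lemma}
\begin{proof}
Choose a random great circle, and on it a random pair at angle $\psi$. The projection of $e_1$ on the plane of the circle has length distributed as $R$. The two caps meet the circle in concentric arcs of half-lengths $\beta$ and $\beta'$. If one arc is rotated by $\psi$, the symmetric difference has length $2D$ for $\psi\leq D$, length $2\psi$ for $D\leq\psi\leq L$, and length $2L$ for $\psi\geq L$. Since $D\leq L$, this gives~\eqref{formula}. Finally, $\E\beta=\pi(1+m)/2$, so that $\delta\geq\E D\geq\frac\pi2|m-m'|$.
\end{proof}

We use the theorem of Baernstein and Taylor~\cite{BT} in the following form. If $\kappa\geq0$ is a bounded non-increasing function of the angle, then $\int_A\int_{A'}\kappa\,d\sigma\,d\sigma$ does not decrease when $A,A'\subseteq\S^{n-1}$ are replaced by concentric caps of the same measures. Applying it to each pair of spheres of different radii gives the next statement.

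\begin{prop}\label{sym}
For $E\subseteq B$, let $m(r)=2\sigma\{\omega:r\omega\in E\}-1$. Then
\[
\frac{2\pi}{|B|}\,P(E)\geq\I\big(\delta(\psi;m_x,m_y)\big)\,,\qquad\qquad\frac{2\pi}{|B|}\,P(H)=\Lambda\,.
\]
\end{prop}

We turn to the radial variable. Put $K(t)=|\S^{n-1}|\,t^{n-1}g(t)$, so that $t^{1-\alpha}K(t)$ is non-increasing. All the estimates are expressed through the positive weight
\[
w(r)=\frac1r\int_0^{r/\sqrt n}tK(t)\,dt=\frac rn\int_0^1\mu\,K\Big(\frac{r\mu}{\sqrt n}\Big)\,d\mu\,,\qquad 0<r\leq1\,.
\]
The two expressions show that
\begin{equation}\label{wreg}
\Big(\frac{r'}r\Big)^\alpha w(r)\leq w(r')\leq\frac r{r'}\,w(r)\qquad\text{for }r'\leq r\,.
\end{equation}
In particular, $\int w\,d\nu\geq w(1)/2$.

\begin{lemma}\label{upper}
For every bounded radial function $h$ one has
\begin{equation}\label{up1}
\I\big(\psi\,|h_xh_y|\big)\leq C\int w\,h^2\,d\nu\,,\qquad\quad\Lambda\leq Cw(1)\,,\qquad\quad\int\frac{p^2}w\,d\nu\leq Cw(1)\,.
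\end{equation}
Moreover, if $n$ is large, then
\begin{equation}\label{up2}
\Lambda-p(x)\leq Cw(|x|)\qquad\text{for every }x\in B\setminus\{0\}\,.
\end{equation}
\end{lemma}
\begin{proof}
We first show that, with $r=|x|$,
\begin{equation}\label{schur}
\int_{\R^n}\psi\,\Big(\frac r{|y|}\Big)^{n/4}g(|x-y|)\,dy\leq Cw(r)\,.
\end{equation}
Write $y=x+r\lambda\theta$, so that $\psi\leq\pi\lambda$, and let $\Phi(\lambda)=\int|e_1+\lambda\theta|^{-n/4}d\sigma(\theta)$. Newton's theorem gives $\int|e_1+\lambda\theta|^{2-n}d\sigma\leq1$, hence $\int|e_1+\lambda\theta|^{-n/2}d\sigma\leq1$. Where $\theta_1\geq-\lambda/4$ we have $|e_1+\lambda\theta|^2\geq1+\lambda^2/2$, and on the remaining cap we use the Cauchy--Schwarz inequality. This yields
\[
\Phi\Big(\frac\mu{\sqrt n}\Big)\leq\Big(1+\frac{\mu^2}{2n}\Big)^{-n/8}+e^{-\mu^2/64}
\leq\Big(1+\frac{\mu^2}{16(\alpha+1)}\Big)^{-\alpha-1}+e^{-\mu^2/64}\,.
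\]
The left side of~\eqref{schur} is at most
\[
\frac{\pi r}n\int_0^\infty\mu\,K\Big(\frac{r\mu}{\sqrt n}\Big)\,\Phi\Big(\frac\mu{\sqrt n}\Big)\,d\mu\,.
\]
The range $\mu\leq1$ contributes at most $2\pi w(r)$. For $\mu\geq1$ we have $K(r\mu/\sqrt n)\leq\mu^{\alpha-1}K(r/\sqrt n)$, while the opposite inequality for $\mu\leq1$ gives $\frac rnK(r/\sqrt n)\leq(\alpha+1)w(r)$. Since $\int_1^\infty\mu^\alpha\Phi(\mu/\sqrt n)\,d\mu\leq C$, we obtain~\eqref{schur}.

The first bound in~\eqref{up1} follows from~\eqref{schur}, the symmetry of $\I$, and
\[
2|h_xh_y|\leq h_x^2\,(|x|/|y|)^{n/4}+h_y^2\,(|y|/|x|)^{n/4}\,.
\]
Since $|y|<1$ in $B$, \eqref{schur} also gives $p\leq Cw\,r^{-n/4}$. The other two bounds then follow from $w(r)\leq w(1)/r$ and $\int r^{-1-n/2}d\nu\leq4$.

To prove~\eqref{up2}, let $r\leq1/2$ and $y=x+t\theta$ with $t\leq1/\sqrt n$, so that $y\in B$. At least half of the directions satisfy $|\theta\cdot x|\leq r/2$, and for them $\psi\geq\sin\psi\geq t/(2r+2t)$. Therefore
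\[
p(x)\geq\frac{w(1)}{4(r+n^{-1/2})}\,.
\]
Since $\Lambda\leq Cw(1)$, there is $r_*=r_*(\alpha)>0$ such that $p(x)\geq\Lambda$ whenever $r\leq r_*$ and $n\geq r_*^{-2}$. For $r\geq r_*$, \eqref{wreg} gives $\Lambda\leq Cr_*^{-\alpha}w(r)$.
\end{proof}

Our lower bounds only use the pairs in
\[
\N=\big\{(x,y)\in B\times B:\ |x-y|\leq|x|/\sqrt n\big\}\,.
\]
It is convenient to work with the variable $X=-n\log|x|$, whose law under $\nu$ is $e^{-X}dX$ on $(0,\infty)$. The factor $\sqrt n$ in the second inequality below is the reason why high dimension helps. The comparison of scales in its proof is the usual subadditivity argument, as in~\cite{BBM,Po}.

\begin{prop}\label{poinc}
For every $x\in B\setminus\{0\}$,
\begin{equation}\label{low1}
\int_B\chi_\N(x,y)\,\psi\,g(|x-y|)\,dy\geq c\,w(|x|)\,.
\end{equation}
Moreover, for every bounded radial function $f$,
\begin{equation}\label{low2}
\I\big(\chi_\N\,|f_x-f_y|\big)\geq c\sqrt n\int w\,|f-f_*|\,d\nu\,,\qquad\text{where}\quad f_*=\int_0^1f(e^{-X/n})\,dX\,.
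\end{equation}
\end{prop}
\begin{proof}
Let $r=|x|$, write $y=x+r\mu\theta/\sqrt n$ with $0<\mu<1$, and set $\zeta=-\sqrt n\,\theta\cdot x/r$. By~\eqref{rho}, the density of $\zeta$ is at least $c$ on $[0,2]$. We have
\[
|y|^2=r^2\Big(1-\frac{2\mu\zeta-\mu^2}n\Big)\,,
\]
so $|y|\leq r$ and $(x,y)\in\N$ for $\zeta\in[\mu/2,2]$. If $\zeta\in[1,2]$, then $\psi\geq\sin\psi\geq\mu/(2\sqrt n)$. Integrating in polar coordinates around $x$ gives~\eqref{low1}.

Now regard $f$ as a function of $X$, and let $\eta=X(y)-X(x)$. As $\zeta$ runs over $[\mu/2,2]$, the quantity $\eta$ increases from $0$ to at least $\mu$, and $\partial\eta/\partial\zeta\leq2\mu$. Hence the density of $\eta$ is at least $c/\mu$ on $[0,\mu]$, and
\begin{equation}\label{oned}
\I\big(\chi_\N|f_x-f_y|\big)\geq c\int_0^\infty e^{-X}\int_0^1\frac r{\sqrt n}\,K\Big(\frac{r\mu}{\sqrt n}\Big)\,\frac1\mu\int_0^\mu|f(X+\eta)-f(X)|\,d\eta\,d\mu\,dX\,.
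\end{equation}
For each integer $j\geq0$, let $r_j=e^{-j/n}$ and
\[
\phi_j(\eta)=\int_j^{j+2-\eta}|f(X+\eta)-f(X)|\,dX\,,\qquad
O_j=\int_j^{j+2}\!\int_j^{j+2}|f(X)-f(Y)|\,dX\,dY\,.
\]
The triangle inequality gives $\phi_j(\eta)\leq N\phi_j(\eta/N)$ for every positive integer $N$. With $N=\lceil2/\mu\rceil\leq3/\mu$, we find
\[
O_j=2\int_0^2\phi_j\leq2N^2\int_0^{2/N}\phi_j\leq\frac{18}{\mu^2}\int_0^\mu\phi_j\,.
\]
For $X\in[j,j+2]$ we have $e^{-X}\geq ce^{-j}$ and $rK(rt)\geq(r/r_j)^\alpha r_jK(r_jt)\geq c\,r_jK(r_jt)$. Almost every $X$ lies in at most two of these intervals. Therefore~\eqref{oned} implies
\begin{equation}\label{cells}
\I\big(\chi_\N|f_x-f_y|\big)\geq c\sqrt n\,\sum_{j\geq0}e^{-j}w(r_j)\,O_j\,.
\end{equation}

Let $\bar f_j$ be the mean of $f$ on $[j,j+1]$, so that $\bar f_0=f_*$. Both $|\bar f_{j+1}-\bar f_j|$ and $\int_j^{j+1}|f-\bar f_j|$ are at most $O_j$, hence $\int_j^{j+1}|f-f_*|\leq\sum_{i\leq j}O_i$. By~\eqref{wreg}, on $[j,j+1]$ we have $w\leq e^{(j+1-i)/n}w(r_i)$ for each $i\leq j$. Thus
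\[
\int w\,|f-f_*|\,d\nu\leq\sum_{i\geq0}w(r_i)\,O_i\sum_{j\geq i}e^{-j+(j+1-i)/n}\leq C\sum_{i\geq0}e^{-i}w(r_i)\,O_i\,.
\]
Together with~\eqref{cells}, this proves~\eqref{low2}.
\end{proof}

\section{Optimality of half-balls}\label{sec:main}

\subsection{Inequalities for two caps}

Let $\tau$ be the law of the angle between two independent uniform points of $\S^{n-1}$. Our first inequality holds for every monotone kernel on the sphere.

\begin{lemma}\label{cheb}
If $\kappa:[0,\pi]\to[0,\infty)$ is non-increasing, then for all $m,m'\in[-1,1]$
\[
\int\kappa(\psi)\,\delta(\psi;m,m')\,d\tau\geq(1-mm')\int\kappa(\psi)\,\psi\,d\tau\,.
\]
\end{lemma}
\begin{proof}
By independence, $\int\delta\,d\tau=\frac\pi2(1-mm')$. In particular, $\frac2\pi\psi\,d\tau$ is a probability measure, and the mean of $\delta/\psi$ with respect to it is $1-mm'$. Both $\kappa$ and $\delta/\psi$ are non-increasing, so Chebyshev's integral inequality concludes the proof.
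\end{proof}

At small angles this can be improved, uniformly in the dimension. The improvement is measured by
\[
F(m)=m|m|\,,\qquad\qquad\Theta(m)=m^2(1-m^2)\,.
\]
Distinguishing equal and opposite signs, one checks that
\begin{equation}\label{Fprop}
\tfrac12\max\big\{(m-m')^2,\ |m'|\,|m-m'|\big\}\leq|F(m)-F(m')|\leq2\max\{|m|,|m'|\}\,|m-m'|\,.
\end{equation}
Also, $|\Theta(m)-\Theta(m')|\leq|F(m)-F(m')|$. We start with two equal caps.

\begin{lemma}\label{equal}
Let $c_1=1/3240$. For $0<\psi\leq\pi/4$ and $m\in[-1,1]$,
\[
\delta(\psi;m,m)\geq\psi\,\big(1-m^2+c_1\Theta(m)\big)\,.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{planar} it is enough to take $\psi=\pi/4$. The cases $m=0,\pm1$ are immediate, and passing to the complementary cap we may assume that $0<a<1$. Then $C_m$ has measure $v=(1-|m|)/2$, we have $\beta\leq\pi/2$ and $\E\beta=\pi v$, and $\delta(\psi;m,m)=\E\min\{\psi,2\beta\}$.

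For a pair at a right angle, $(\omega_1,\omega_1')$ is distributed as $(\theta_1,\theta_2)$. The conditional probability of $\theta_2>a$ given $\theta_1$ is a non-increasing function of $|\theta_1|$. So $\Pr(\theta_1>a,\,\theta_2>a)\leq v^2$, and
\[
\delta(\pi/2;m,m)\geq2\pi v(1-v)=\frac\pi2\,(1-m^2)\,.
\]
Comparing the integrands at the angles $\pi/4$ and $\pi/2$, we deduce
\begin{equation}\label{quarter}
\frac4\pi\,\delta(\pi/4;m,m)\geq1-m^2+\frac4\pi\,\E\big[\beta\,\chi_{\{\beta\leq\pi/8\}}\big]\,.
\end{equation}

We have $\beta=0$ unless $R>a$. Conditionally on $R>a$, the variable $T=\sqrt{n(R^2-a^2)/(1-a^2)}$ has the unconditional law of $\sqrt nR$, and $\beta=\arctan(T/b)$ with $b=a\sqrt{n/(1-a^2)}$. Let $b_*=\min\{b,1\}$. If $T\leq b_*/3$, then $T/(2b)\leq\beta\leq\pi/8$. By~\eqref{densR} and $\E T^2=2$, the conditional expectations satisfy
\[
\E\big[\beta\,\chi_{\{\beta\leq\pi/8\}}\,\big|\,R>a\big]\geq\frac{b_*^3}{1620\,b}\,,\qquad\quad
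\E\big[\beta\,\big|\,R>a\big]\leq\min\Big\{\frac\pi2,\frac{\sqrt2}b\Big\}\leq\frac{2b_*}b\,.
\]
By~\eqref{rho}, $|m|\leq\sqrt n\,a\leq b$, so that $|m|\leq b_*$. Therefore $\E[\beta\chi_{\{\beta\leq\pi/8\}}]\geq c_1m^2\pi v$. Since $4v\geq1-m^2$, the claim follows from~\eqref{quarter}.
\end{proof}

\begin{lemma}\label{twocaps}
Let $\psi_0=c_1/544$. For $0<\psi\leq\psi_0$ and $m,m'\in[-1,1]$,
\[
\delta(\psi;m,m')\geq\psi\,(1-mm')+\psi_0\Big(\psi\big(\Theta(m)+\Theta(m')\big)+|F(m)-F(m')|\Big)\,.
\]
\end{lemma}
\begin{proof}
Write $a,a'$ for the heights of the two caps, and set
\[
M=\max\{|m|,|m'|\}\,,\quad a^*=\max\{|a|,|a'|\}\,,\quad q=1-\frac{m^2+m'^2}2\,,\quad S=\Theta(m)+\Theta(m')\,.
\]
We may assume $M>0$. By~\eqref{Fprop}, $q\geq1-mm'-|F(m)-F(m')|$. Hence it suffices to prove
\begin{equation}\label{star}
\delta(\psi;m,m')\geq\psi\Big(q+\frac{c_1}4\,S\Big)+\frac{c_1}{272}\,|F(m)-F(m')|\,.
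\end{equation}
The quantity $\min\{\psi,L\}$ is a concave function of $\beta+\beta'$. So its expectation is at least the average of $\delta(\psi;m,m)$ and $\delta(\psi;m',m')$. By~\eqref{formula} and Lemma~\ref{equal},
\begin{equation}\label{split}
\delta(\psi;m,m')\geq\psi\Big(q+\frac{c_1}2\,S\Big)+\E(D-\psi)_+\,.
\end{equation}

Suppose first that $a^*\leq1/\sqrt n$. By~\eqref{rho},
\[
\varrho_0\,a^*\leq M\leq2\varrho_0\,a^*\leq\sqrt{2/\pi}\,,\qquad\qquad|m-m'|\leq2\varrho_0\,|a-a'|\,.
\]
In particular, $S\geq M^2/3$ and $M\leq\sqrt n\,a^*$. By~\eqref{densR}, the event $a^*<R<2a^*$ has probability at least $M^2/10$, and on this event
\[
D\geq\frac{|a-a'|}R\geq\frac{|a-a'|}{2a^*}\geq\frac{|m-m'|}{4M}\,.
\]
Since $c_1/12\leq1/10$, we obtain from~\eqref{Fprop}
\[
\E(D-\psi)_+\geq\frac{c_1}{12}\,M^2\Big(\frac{|m-m'|}{4M}-\psi\Big)\geq\frac{c_1}{96}\,|F(m)-F(m')|-\frac{c_1}4\,\psi S\,.
\]
Inserting this in~\eqref{split} gives~\eqref{star}.

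Suppose now that $a^*>1/\sqrt n$. Then $M\geq1/4$ by~\eqref{rho}, so $1-M^2\leq16S$. As $q\leq1-M^2+|m-m'|$, we have $q+c_1S/2\leq17S+|m-m'|$. We average~\eqref{split} and the bound $\delta\geq\frac\pi2|m-m'|$ with weights $1-\varepsilon$ and $\varepsilon=c_1/68$, and get
\[
\delta(\psi;m,m')\geq\psi\Big(q+\frac{c_1}4\,S\Big)+\varepsilon\Big(\frac\pi2-\psi\Big)|m-m'|\,.
\]
By~\eqref{Fprop}, the last term is at least $\frac\varepsilon4|F(m)-F(m')|$, so~\eqref{star} holds again.
\end{proof}

\subsection{The sharp inequality for general kernels}

We can now combine the angular and the radial estimates.

\begin{theorem}\label{main}
For every $\alpha\geq1$ there is $n_0(\alpha)$ with the following property. If $n\geq n_0(\alpha)$ and $g$ is $\alpha$-admissible, then $0<P(H)<\infty$, and every measurable $E\subseteq B$ satisfies
\[
P(E)\geq4\,\frac{|E|\,|B\setminus E|}{|B|^2}\,P(H)\,.
\]
The inequality is strict unless $|E|\in\{0,|B|/2,|B|\}$. If $g>0$ on $(0,2)$, then equality holds only for the empty set, for $B$, and for half-balls.
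\end{theorem}
\begin{proof}
Proposition~\ref{sym}, \eqref{up1} and~\eqref{low1} give $0<P(H)<\infty$. Let $m$ be as in Proposition~\ref{sym} and let $\bar m=\int m\,d\nu$, so that $1-\bar m^2=4|E||B\setminus E|/|B|^2$. Define $m_*\in[-1,1]$ by
\[
F(m_*)=\int_0^1F\big(m(e^{-X/n})\big)\,dX\,.
\]
Replacing $E$ by its complement if needed, we assume that $m_*\geq0$. We set
\[
h=m-m_*\,,\qquad\qquad\D=\int w\,|F(m)-F(m_*)|\,d\nu\,.
\]
The goal is to show that, for $n$ large,
\begin{equation}\label{goal}
\frac{2\pi}{|B|}\Big(P(E)-(1-\bar m^2)P(H)\Big)\geq c\sqrt n\,\D+c\,w(1)\,\Theta(m_*)\,.
\end{equation}

\step{I}{The gain at small angles.}
Fix two radii $r\neq r'$, and let $\kappa(\psi)$ be the value of $g(|x-y|)$ when $|x|=r$, $|y|=r'$ and the angle is $\psi$. Write
\[
\kappa=\kappa_1+\kappa_2\,,\qquad\kappa_1=\big(\kappa-\kappa(\psi_0)\big)_+\,,\qquad\kappa_2=\min\{\kappa,\kappa(\psi_0)\}\,.
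\]
The first part is supported in $[0,\psi_0]$, and we apply Lemma~\ref{twocaps} to it. The second is non-increasing, and we apply Lemma~\ref{cheb} to it.

Two points of radii $r,r'$ at angle $\psi_0$ have distance at least $r\sin\psi_0$, which exceeds $2r/\sqrt n$ for $n$ large. By admissibility, for $(x,y)\in\N$ we then have $\kappa(\psi_0)\leq g(2|x-y|)\leq g(|x-y|)/2$. Thus $\kappa_1\geq\kappa/2$ on $\N$. Integrating in the radii and using Proposition~\ref{sym}, we obtain
\[
\frac{2\pi}{|B|}\,P(E)\geq\Lambda-\I(\psi\,m_xm_y)+\frac{\psi_0}2\,\I\Big(\chi_\N\big(\psi\,\Theta(m_x)+|F(m_x)-F(m_y)|\big)\Big)\,.
\]
We apply Proposition~\ref{poinc} with $f=F(m)$, and observe that
\[
\int w\,\Theta(m)\,d\nu\geq\Theta(m_*)\int w\,d\nu-\D\geq\frac{w(1)}2\,\Theta(m_*)-\D\,.
\]
For $n$ large it follows that
\begin{equation}\label{gain}
\frac{2\pi}{|B|}\,P(E)\geq\Lambda-\I(\psi\,m_xm_y)+c\sqrt n\,\D+c\,w(1)\,\Theta(m_*)\,.
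\end{equation}

\step{II}{The correlation between different radii.}
We have
\[
\I(\psi\,m_xm_y)=\Lambda m_*^2+2m_*\int p\,h\,d\nu+\I(\psi\,h_xh_y)\,,\qquad\quad
\bar m^2\geq m_*^2+2m_*\int h\,d\nu\,.
\]
Denoting by $h_\pm$ the positive and negative parts of $h$, we deduce
\begin{equation}\label{three}
\I(\psi\,m_xm_y)-\Lambda\bar m^2\leq\I(\psi\,|h_xh_y|)+2m_*\int(\Lambda-p)_+\,h_-\,d\nu+2m_*\int p\,h_+\,d\nu\,.
\end{equation}
By~\eqref{Fprop}, both $h^2$ and $m_*|h|$ are at most $2|F(m)-F(m_*)|$. So Lemma~\ref{upper} bounds the first two terms on the right by $C\D$.

The third term vanishes if $m_*=1$. Otherwise, we claim that
\[
\frac{h_+^2}{1-m_*}\leq2\,|F(m)-F(m_*)|\,.
\]
Indeed, where $h>0$ we have $F(m)-F(m_*)=h(2m_*+h)$. The ratio $h/(1-m_*)$ is at most $2h$ if $m_*\leq1/2$, and at most $1\leq4m_*$ if $m_*>1/2$. By Young's inequality and the claim,
\[
2m_*\,p\,h_+\leq n^{1/4}\,w\,\frac{h_+^2}{1-m_*}+n^{-1/4}\,m_*^2(1-m_*)\,\frac{p^2}w
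\leq2n^{1/4}\,w\,|F(m)-F(m_*)|+n^{-1/4}\,\Theta(m_*)\,\frac{p^2}w\,.
\]
Using the last bound in~\eqref{up1}, we turn~\eqref{three} into
\begin{equation}\label{loss}
\I(\psi\,m_xm_y)\leq\Lambda\bar m^2+Cn^{1/4}\,\D+Cn^{-1/4}\,w(1)\,\Theta(m_*)\,.
\end{equation}
For $n$ large, the last two terms of~\eqref{loss} are absorbed by those of~\eqref{gain}. This proves~\eqref{goal}, hence the inequality.

\step{III}{The cases of equality.}
If equality holds, \eqref{goal} forces $m\equiv m_*$ and $m_*\in\{0,1\}$. Thus either $E$ is trivial, or $m\equiv0$ and $E$ minimizes $P$ among the sets of half volume. We consider the second case, assuming $g>0$ on $(0,2)$, and conclude with a standard polarization argument (see, e.g.,~\cite{Br}).

Given $\xi\in\S^{n-1}$, let $\hat x$ be the reflection of $x$ across $\xi^\perp$, and set
\[
U=\{x\in E:\ x\cdot\xi>0,\ \hat x\notin E\}\,,\qquad V=\{y\in B\setminus E:\ y\cdot\xi>0,\ \hat y\in E\}\,.
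\]
Removing from $E$ the reflection of $V$ and adding $V$ preserves the volume, and lowers the perimeter by
\[
2\int_U\int_V\Big(g(|x-y|)-g(|x-\hat y|)\Big)\,dy\,dx\,.
\]
The integrand is positive, so by minimality one of $U$ and $V$ is null. The vector $z=\int_Ex\,dx$ satisfies $z\cdot\xi=\int_Ux\cdot\xi\,dx-\int_Vy\cdot\xi\,dy$. Therefore $V$ is null whenever $z\cdot\xi\geq0$.

Integrating over $\xi$, we find that $\chi_E(x)\geq\chi_E(y)$ for almost every pair $x,y$ on a common sphere with $z\cdot x\geq z\cdot y$. If $z=0$, then $E$ is radial, against $m\equiv0$. Hence $z\neq0$, and $E$ meets almost every sphere in a cap centered in the direction of $z$. Since $m\equiv0$, this means that $E=B\cap\{z\cdot x>0\}$.
\end{proof}

\begin{corol}\label{cor}
Let $n\geq n_0(\alpha)$ and let $g$ be $\alpha$-admissible. Then every $u\in L^1(B)$ satisfies
\[
\int_B|u-\bar u|\leq\frac1{|B|}\int_B\int_B|u(x)-u(y)|\,dy\,dx\leq\frac{|B|}{4P(H)}\int_B\int_B|u(x)-u(y)|\,g(|x-y|)\,dy\,dx\,,
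\]
and both inequalities are equalities for $u=\chi_H$. If $g>0$ on $(0,2)$, then the second one is an equality only for $u=b_0+b_1\chi_{H'}$, with $b_0,b_1\in\R$ and $H'$ a half-ball.
\end{corol}
\begin{proof}
The first inequality is Jensen's. For the second, apply Theorem~\ref{main} to the sets $\{u>t\}$ and integrate in $t$. If equality holds and $g>0$ on $(0,2)$, almost every level set is trivial or a half-ball. These half-balls are nested, so they coincide.
\end{proof}

\subsection{Consequences for power-law kernels}

The kernel $t^{-n-s}$ is $1$-admissible for every $s\in[-1,1)$. A single threshold therefore covers all these exponents.

\begin{theorem}\label{power}
Let $n\geq n_0(1)$, $-1\leq s<1$ and $g(t)=t^{-n-s}$. Then half-balls are the only solutions of~\eqref{pb2}, and of~\eqref{pb1} with $v=1/2$. The best constant in
\[
\int_B|u-\bar u|\leq C_{n,s}\int_B\int_B\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\,dy\,dx
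\]
is
\[
C_{n,s}=\frac{\pi|B|}2\,\bigg(\int_B\int_B\frac{\psi(x,y)}{|x-y|^{n+s}}\,dy\,dx\bigg)^{-1}\,,
\]
and the extremals are exactly the functions $b_0+b_1\chi_{H'}$, with $H'$ a half-ball. Moreover, $C_{n,s}$ lies between two universal positive multiples of $(1-s)\,n^{(1-s)/2}/|\S^{n-1}|$.
\end{theorem}
\begin{proof}
The statements on minimizers and extremals follow from Theorem~\ref{main} and Corollary~\ref{cor}. The best constant is $|B|/(4P(H))$, which equals $\pi/(2\Lambda)$ by Proposition~\ref{sym}. Finally, \eqref{up1} and~\eqref{low1} give $cw(1)\leq\Lambda\leq Cw(1)$, and $w(1)=|\S^{n-1}|\,n^{-(1-s)/2}/(1-s)$.
\end{proof}

\begin{remark}
Multiplying an admissible kernel by a non-increasing factor, finite and positive at the origin, preserves admissibility. So the truncated and the exponentially damped fractional kernels are covered with the same threshold $n_0(1)$. The Riesz kernel $t^{\alpha-n}$ is covered for $n\geq n_0(\alpha)$, the Newtonian kernel being the case $\alpha=2$. Since $4v(1-v)\geq2\min\{v,1-v\}$, Theorem~\ref{main} also shows that half-balls minimize the Cheeger ratio $P(E)/\min\{|E|,|B\setminus E|\}$.
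\end{remark}

\begin{remark}
The assumption of high dimension is essential to our proof, which compares~\eqref{gain} and~\eqref{loss} without tracking constants. We expect~\eqref{maininq} to hold for the fractional kernel in every dimension $n\geq2$, but this remains open. So does the shape of the minimizers of~\eqref{pb1} for $v\neq1/2$.
\end{remark}

\end{document}
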